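\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\op}[1]{{#1}^{\textnormal{op}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\widehat{\mathbb{A}}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\sub}{\rightsquigarrow}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\arr}{ar}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{The exact range of distributivity for higher operads}
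\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weber obtained braided and symmetric higher operads by showing that a pullback preserving $2$-monad on $\Cat$, applied dimensionwise, distributes with every basic higher operad. We determine how far this theorem extends in each variable:
\begin{enumerate}
\item a $2$-monad distributes with every basic higher operad if and only if it preserves pullbacks.
\item every pullback preserving $2$-monad distributes with a given pullback preserving monad on a presheaf category if and only if that monad, apart from adjoined constants, preserves coproducts and filtered colimits.
\item for the braided or the symmetric $2$-monad alone, the corresponding condition is the preservation of countable coproducts.
\end{enumerate}
For normalised operads, the braided and symmetric distributive laws are unique.
\end{abstract}
\maketitle

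\section{Introduction}

The higher operads of Batanin \cite{Bat98} describe operations whose inputs form a globular pasting diagram. In \cite{Web05}, Weber attached a notion of operad to each $2$-monad on a $2$-category with finite products. The $2$-monads $\ca M$, $\ca B$ and $\ca S$ on $\Cat$, for plain, braided and symmetric strict monoidal categories, give the classical notions. The strict $\omega$-category monad $\ca T$ gives Batanin's. To combine braids or symmetries with pasting diagrams one must therefore compose $2$-monads, and this calls for a distributive law.

Let $\A$ be a small category. A $2$-monad $C$ on $\Cat$ acts on $[\op\A,\Cat]$ by composition. A pullback preserving monad $R$ on $\PA=[\op\A,\Set]$ acts there too, because $[\op\A,\Cat]$ consists of the categories internal to $\PA$. We say that $C$ \emph{distributes with} $R$ when there is a strict distributive law $RC\to CR$ between these two $2$-monads. The main theorem of \cite[section 7]{Web05} provides such a law when $C$ preserves pullbacks and $R$ is a \emph{basic higher operad}, that is, a monad on globular sets with a cartesian monad morphism to $\ca T$.

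In this paper both hypotheses are replaced by necessary and sufficient conditions. Write $P_E$ for the monad whose algebras are the algebras of a monad $P$ under a fixed $P$-algebra $E$. Let $C$ be any $2$-monad on $\Cat$, and $R$ any pullback preserving monad on any presheaf category. We prove:
\begin{enumerate}
\item $C$ distributes with every basic higher operad if and only if $C$ preserves pullbacks. One explicit suboperad of $\ca T$ suffices as a test. This is Theorem (\ref{thm:C}).
\item Every pullback preserving $2$-monad distributes with $R$ if and only if $R\cong P_E$, where $P$ preserves coproducts and filtered colimits. This is Theorem (\ref{thm:R}).
\item $\ca S$ distributes with $R$ if and only if $\ca B$ does, if and only if $R\cong P_E$, where $P$ preserves countable coproducts. This is Theorem (\ref{thm:S}).
\end{enumerate}
Thus the class of $2$-monads in (1) and the class of monads in (2) determine each other, and neither can be enlarged. No rank is assumed of $C$ or $R$, their units and multiplications need not be cartesian, and the laws are not required to have any particular form. We also show that for a normalised basic higher operad, Weber's laws for $\ca B$ and $\ca S$ are the only ones.

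One may ask whether $\ca T$ itself could serve as the test in (1). It can for those $C$ which preserve pullbacks along coproduct injections, and then so can any normalised operad for weak $\omega$-categories. An example shows that it cannot in general. We do not characterise the $2$-monads outside this class which distribute with $\ca T$ alone.

The existence statements are close to known results. Weber's proof rests on Berger's nerve theorem \cite{Ber02}, which has since been extended to monads with arities \cite{Web07} \cite{BMW12}. With that extension his argument applies to cartesian monads whose operations have finitely presentable connected arities. Our construction uses the same idea, although it avoids the nerve theorem. The law between a coproduct preserving monad and the monoid monad is in \cite[Example 4.3]{BW11}, and a recent general construction of laws on $\Set$ is in \cite{FTMH26}.

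Our main contribution is the converse statements. The closest earlier work is that of Zwart and Marsden \cite{ZM22}, who exclude distributive laws between monads on $\Set$ whose theories contain, for instance, unital or idempotent operations. Section (\ref{sec:sym}) follows one of their strategies, which is to show that the empty list is annihilating and then to expand a term in two orders. Here no equations are assumed of $R$, and annihilation comes instead from counting the orbits of a cyclic group.

Section (\ref{sec:laws}) fixes notation, and the distributive laws are constructed in section (\ref{sec:exist}). Statement (3) is proved in section (\ref{sec:sym}). In section (\ref{sec:red}) we build a $2$-monad from reduced powers and use it to prove (2). Section (\ref{sec:pb}) returns to higher operads and proves (1). As in \cite{Web05} we fix two universes, so that $\Set$ and $\Cat$ are objects of $\CAT$. The larger universe is used only inside the proof of (\ref{prop:test}).

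\section{Distributive laws and constants}\label{sec:laws}

Put $\ca K=[\op\A,\Cat]$, and regard presheaves as the discrete objects of $\ca K$. An object $X$ of $\ca K$ has a presheaf of objects $\ob X$ and a presheaf of arrows $\arr X$. A pullback preserving monad $R$ on $\PA$ extends to a $2$-monad on $\ca K$ with $\ob RX=R\ob X$ and $\arr RX=R\arr X$. We use the same letter for both, where \cite{Web05} writes $R_0$ and $R$. The strict algebras of the $2$-monad are the categories internal to the algebras of the monad. For a $2$-monad $C$ on $\Cat$ we put $(CX)(a)=C(X(a))$.

A \emph{distributive law} is a $2$-natural transformation $\lambda:RC\to CR$ such that
\begin{align*}
&\text{(D1)}\quad \lambda\cdot R\eta=\eta R, &&\text{(D2)}\quad \lambda\cdot R\mu=\mu R\cdot C\lambda\cdot\lambda C,\\
&\text{(D3)}\quad \lambda\cdot\eta C=C\eta, &&\text{(D4)}\quad \lambda\cdot\mu C=C\mu\cdot\lambda R\cdot R\lambda.
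\end{align*}
Such laws correspond to liftings of the $2$-monad $C$ to the $2$-category of strict $R$-algebras and strict morphisms \cite{Bec69} \cite{Str72}.

A \emph{substitution} $f:A\sub B$ between presheaves is a map $A\to CB$ in $\ca K$. Substitutions compose by $g\bullet f=\mu\cdot Cg\cdot f$, and an ordinary map $h$ is regarded as the substitution $\eta h$. Given a distributive law, put
\[ \overline f=\lambda_B\cdot Rf:RA\sub RB. \]
By (D1) and (D2), $\overline h=Rh$ for ordinary maps and $\overline{g\bullet f}=\overline g\bullet\overline f$. Moreover a $2$-cell $f\Rightarrow f'$ induces a $2$-cell $\overline f\Rightarrow\overline{f'}$.

Let $F:\ca E\to\ca E'$ be a pullback preserving functor between finitely complete categories. It is the composite of a finite limit preserving functor $\ca E\to\ca E'/F1$ and the forgetful functor, which preserves connected limits. So $F$ preserves monomorphisms, binary intersections and equalisers. We shall regard $RB$ as a subpresheaf of $RA$ whenever $B\subseteq A$. The notation $\theta\in A$ means that $\theta\in A(a)$ for some $a\in\A$.

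\begin{definition}
Let $P$ be a monad on $\PA$ which preserves finite coproducts, and let $E$ be a $P$-algebra. The monad $P_E$ obtained by \emph{adjoining the constants} $E$ is given by $P_EX=E+PX$. Its unit is that of $P$, and its multiplication
\[ E+PE+PPX\longrightarrow E+PX \]
consists of the identity of $E$, the action of $P$ on $E$, and the multiplication of $P$.
\end{definition}

Clearly $P_0=P$, and $P_E$ preserves pullbacks if and only if $P$ does.

\begin{lemma}\label{lem:const}
If $C$ distributes with $P$, then $C$ distributes with $P_E$.
\end{lemma}
\begin{proof}
The strict $P_E$-algebras form the coslice under $E$ of the $2$-category of strict $P$-algebras. Any $2$-monad lifts to any coslice, by sending $u:E\to X$ to $\eta_Xu$. Apply this to the lifting of $C$ to $P$-algebras.
\end{proof}

\section{Connected arities}\label{sec:exist}

For $A\in\PA$ and $X\in\ca K$ write $\{A,X\}$ for the category $\ca K(A,X)$. It is the limit of $X$ over the elements of $A$, so there is a comparison functor
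\[ \chi:C\{A,X\}\longrightarrow\{A,CX\}, \]
natural in $A$ and $2$-natural in $X$. Composing with the limit projections shows that
\[ \chi\cdot\eta=\{A,\eta\},\qquad \chi\cdot\mu=\{A,\mu\}\cdot\chi\cdot C\chi. \]
Let $\ca F$ be a skeleton of the category of connected finitely presentable presheaves.

\begin{lemma}\label{lem:chi}
If $C$ preserves pullbacks and $A\in\ca F$, then $\chi$ is invertible.
\end{lemma}
\begin{proof}
Since $A$ is a finite colimit of representables, the limit $\{A,X\}$ is preserved by the finite limit preserving functor $\Cat\to\Cat/C1$. Since $A$ is connected, it is then preserved by $\Cat/C1\to\Cat$.
\end{proof}

For a pullback preserving endofunctor $F$ of $\PA$ and $\theta\in FA(a)$, let
\[ \theta_X:\{A,X\}\longrightarrow FX(a) \]
be the functor which applies $F$ and evaluates at $\theta$.

\begin{lemma}\label{lem:coend}
If $F$ preserves pullbacks, coproducts and filtered colimits, then the functors $\theta_X$ exhibit $FX(a)$ as the coend $\int^{A\in\ca F}FA(a)\times\{A,X\}$ in $\Cat$.
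\end{lemma}
\begin{proof}
For a presheaf $Y$, the map $\int^{A\in\ca F}FA(a)\times\PA(A,Y)\to FY(a)$ is bijective when $Y\in\ca F$. Both sides preserve coproducts and filtered colimits in $Y$, and every presheaf is a filtered colimit of finite coproducts of objects of $\ca F$. So the map is always bijective. Applying this to each level of the nerve of $X$, we see that the given wedge is universal after taking nerves. The nerve functor is fully faithful, and so reflects colimits.
\end{proof}

\begin{proposition}\label{prop:exist}
If the monad $P$ preserves pullbacks, coproducts and filtered colimits, then every pullback preserving $2$-monad $C$ distributes with $P$.
\end{proposition}
\begin{proof}
By (\ref{lem:chi}), (\ref{lem:coend}) and the naturality of $\chi$ in $A$, there is a unique functor $\lambda:PCX(a)\to CPX(a)$ with
\begin{equation}\label{eq:law}
\lambda\cdot\theta_{CX}\cdot\chi=C(\theta_X)
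\end{equation}
for all $A\in\ca F$ and $\theta\in PA(a)$. It is natural in $a$ and $2$-natural in $X$, because the other terms of \eqref{eq:law} are, and the $\theta_{CX}\cdot\chi$ are jointly surjective on objects and arrows. For an arbitrary presheaf $A$, each element of $PA$ comes from some $A'\to A$ with $A'\in\ca F$. Hence \eqref{eq:law} holds for all presheaves $A$.

Taking $A=\A(-,a)$ and $\theta=\eta(1_a)$ gives (D3). Composed with $\theta_X$, both sides of (D1) become $\eta\cdot\theta_X$. Composed with $\theta_{CCX}\cdot\chi\cdot C\chi$, both sides of (D2) become $C(\theta_X)\cdot\mu$. So these two axioms follow from (\ref{lem:chi}) and (\ref{lem:coend}).

For (D4), let $\tau_X:\{A,X\}\to\{PA,PX\}$ be the effect of $P$ on homs, so that \eqref{eq:law} reads $\{PA,\lambda\}\cdot\tau_{CX}\cdot\chi=\chi\cdot C\tau_X$. Let $A\in\ca F$ and $\Theta\in P(PA)(a)$. Then $\mu\cdot\Theta_{PX}\cdot\tau_X=(\mu\Theta)_X$, and using \eqref{eq:law} for $PA$ we obtain
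\begin{align*}
C\mu\cdot\lambda_{PX}\cdot P\lambda\cdot\Theta_{PCX}\cdot\tau_{CX}\cdot\chi
&=C\mu\cdot\lambda_{PX}\cdot\Theta_{CPX}\cdot\chi\cdot C\tau_X\\
&=C((\mu\Theta)_X)\\
&=\lambda\cdot\mu\cdot\Theta_{PCX}\cdot\tau_{CX}\cdot\chi.
\end{align*}
Now (D4) follows from (\ref{lem:coend}) for $F=PP$.
\end{proof}

For braids and symmetries less is needed. Write $G_n$ for the $n$-th braid group when $C=\ca B$, and for the $n$-th symmetric group when $C=\ca S$. An object of $CX$ is a list $[x_1,\dots,x_n]$ of objects of $X$. An arrow is an element of $G_n$ whose strings are labelled by arrows of $X$.

\begin{proposition}\label{prop:existS}
If the monad $P$ preserves pullbacks and countable coproducts, then $\ca B$ and $\ca S$ distribute with $P$.
\end{proposition}
\begin{proof}
We have
\[ \ob CX=\sum_n(\ob X)^n,\qquad \arr CX=\sum_n\sum_{g\in G_n}(\arr X)^n. \]
The category structure of $CX$, the effect of $C$ on $1$-cells and $2$-cells, and the unit and multiplication of $C$ are all built from the universal properties of finite limits and countable coproducts, and from the inverses of the canonical isomorphisms relating these. The forgetful functor from $P$-algebras to $\PA$ creates finite limits and countable coproducts, and reflects isomorphisms. So the same formulae lift $C$ to the categories internal to $P$-algebras.
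\end{proof}

\section{Braids and symmetries}\label{sec:sym}

In (\ref{lem:delete})--(\ref{prop:split}), $C$ is $\ca B$ or $\ca S$, $R$ is a pullback preserving monad on $\PA$, and $\lambda:RC\to CR$ is an arbitrary distributive law. A substitution $A\sub B$ assigns a list of elements of $B$ to each element of $A$. It acts on lists by substituting for each entry and concatenating. If there is a $2$-cell $f\Rightarrow f'$, then each list $\overline{f'}(\theta)$ is a rearrangement of $\overline f(\theta)$.

Two kinds of substitution will be used. The \emph{deletion} $z:A+B\sub B$ sends each element of $A$ to the empty list. The \emph{$n$-fold copying} $d:A+B\sub nA+B$ sends $x\in A$ to $[x_1,\dots,x_n]$, where $x_i$ is $x$ in the $i$-th summand of $nA=A_1+\dots+A_n$. Both send $y\in B$ to $[y]$. Copying, followed by the deletion of all copies but one, is the identity.

\begin{lemma}\label{lem:delete}
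Let $\theta\in R(A+B)$. Then $\overline z(\theta)=[\theta]$ if $\theta\in RB$, and $\overline z(\theta)$ is empty otherwise.
\end{lemma}
\begin{proof}
The first case holds because $z$ restricts to the identity of $B$. Suppose that $\theta\notin RB$, fix $n\geq1$, and put $w=\overline d(\theta)$. Deleting all copies of $A$ but the first turns $w$ into $[\theta]$. An entry of $w$ lying in $RB$ would survive this unchanged, so there is no such entry.

Let $c$ be the automorphism of $nA+B$ which permutes the copies of $A$ cyclically. An element of $G_n$ over this cycle provides a $2$-cell $d\Rightarrow c\bullet d$. So the multiset of entries of $w$ is invariant under $Rc$. For $0<k<n$ the equaliser of $c^k$ and the identity is $B$, and hence the fixed points of $Rc^k$ are the elements of $RB$. The entries of $w$ therefore fall into orbits of size exactly $n$.

Let $z':nA+B\sub B$ delete every copy of $A$. Since $z=z'\bullet d$, the length of $\overline z(\theta)$ is the sum of the lengths of $\overline{z'}(\tau)$ over the entries $\tau$ of $w$. Since $z'\bullet c=z'$, these lengths are constant on orbits. Thus the length of $\overline z(\theta)$ is divisible by every $n$, and so is zero.
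\end{proof}

In other words, deleting $A$ acts on a list of elements of $R(A+B)$ by striking out the entries which are not in $RB$.

\begin{lemma}\label{lem:grid}
$R(A+B)=RA\cup RB$.
\end{lemma}
\begin{proof}
Suppose that $\theta\in R(A+B)$ lies in neither $RA$ nor $RB$. Let
\[ f:A+B\sub A_1+A_2+B_1+B_2 \]
make two copies of each of $A$ and $B$, and put $w=\overline f(\theta)$. Let $\theta_{ij}$ be the copy of $\theta$ in $R(A_i+B_j)$. These four elements are distinct, because $R$ preserves intersections. Deleting everything but $A_i+B_j$ turns $w$ into $[\theta_{ij}]$, so by (\ref{lem:delete}) each $\theta_{ij}$ occurs exactly once in $w$.

We can compute $w$ by copying $A$ first and $B$ afterwards. By the same reasoning, the first step gives a list containing the two distinct copies $\theta_i\in R(A_i+B)$ of $\theta$. The second step replaces each entry by a block, and the block replacing $\theta_i$ contains $\theta_{i1}$ and $\theta_{i2}$. So the two of the $\theta_{ij}$ which come earliest in $w$ have the same index $i$. Copying $B$ first shows that they have the same index $j$, a contradiction.
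\end{proof}

\begin{proposition}\label{prop:split}
$R\cong P_E$, where $E=R0$ and $P$ is a submonad of $R$ which preserves pullbacks and finite coproducts.
\end{proposition}
\begin{proof}
Let $z_A:A\sub0$ be the deletion, and let $PA$ consist of those $\theta\in RA$ for which $\overline{z_A}(\theta)$ is empty. This is a subpresheaf, and $P$ is a subfunctor since $z_B\bullet h=z_A$ for $h:A\to B$. By (\ref{lem:delete}), $RA=E+PA$. Hence $P$ preserves pullbacks and $P0=0$. Moreover $P(A+B)=PA+PB$, by (\ref{lem:grid}) and the equation $RA\cap RB=E$.

By (D3) and (D4),
\[ \overline{z_A}\cdot\eta=C\eta\cdot z_A,\qquad \overline{z_A}\cdot\mu=C\mu\cdot\overline{\overline{z_A}}. \]
The first equation shows that $\eta$ lands in $PA$. The restriction of $\overline{z_A}$ to $PA$ is $z_{PA}$ followed by $0\to E$, so $\overline{\overline{z_A}}$ sends $PPA$ to the empty list. The second equation now gives $\mu(PPA)\subseteq PA$. Thus $P$ is a submonad, and the $R$-algebra $E$ is a $P$-algebra.

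Finally $RRA=RE+PPA$. By naturality $\mu_A$ restricts on $RE=E+PE$ to $\mu_0$, which consists of the identity of $E$ and the action of $P$. This is the multiplication of $P_E$.
\end{proof}

To pass to infinite coproducts we allow longer lists. For an infinite regular cardinal $\kappa$, the formula $\ca M_\kappa X=\sum_{\alpha<\kappa}X^\alpha$, where $\alpha$ ranges over ordinals, defines a pullback preserving $2$-monad on $\Cat$ whose multiplication is concatenation.

\begin{lemma}\label{lem:inf}
Let $R=P_E$, where $P$ preserves pullbacks and finite coproducts but not all coproducts. Let $\kappa$ be the least cardinal such that $P$ fails to preserve some $\kappa$-indexed coproduct. Then $\kappa$ is regular, and $\ca M_\kappa$ does not distribute with $R$. If $\kappa=\omega$, then neither $\ca B$ nor $\ca S$ distributes with $R$.
\end{lemma}
\begin{proof}
Let $A=\sum_{i<\kappa}A_i$ be a coproduct which is not preserved. The $PA_i$ are disjoint subpresheaves of $PA$, so some $\theta\in PA$ lies in none of them. Consider the subsets $J\subseteq\kappa$ with $\theta\in P(\sum_{i\in J}A_i)$. Any partition of $\kappa$ into fewer than $\kappa$ parts has exactly one part of this kind, so these subsets form a non-principal $\kappa$-complete ultrafilter. Hence $\kappa$ is $\omega$ or measurable. Measurable cardinals are inaccessible \cite[chapter 10]{Jec03}, so in either case $\kappa$ is a regular limit cardinal.

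Suppose that one of the laws in question exists. Let $f:A\sub1$ send the elements of $A_i$ to the list of length $i$. Fix $\alpha<\kappa$ and put $B=\sum_{i\geq\alpha}A_i$, so that $\theta\in PB$. Let $d:B\sub\sum_{\beta\leq\alpha}B_\beta$ send each element to the list of its $\alpha+1$ copies. By the minimality of $\kappa$, the entries of $\overline d(\theta)$ lie in $E+\sum_{\beta\leq\alpha}PB_\beta$.

Deleting all copies but $B_\beta$ turns $\overline d(\theta)$ into $[\theta]$. On the other copies this deletion factors through $0$, so an entry outside $PB_\beta$ can contribute only elements of $E$. As $\theta\notin E$, the list $\overline d(\theta)$ has an entry in every $PB_\beta$.

On $B$ we have $f=g\bullet d$, where $g$ is the ordinary map to $1$ on $B_\beta$ for $\beta<\alpha$, and sends the part $A_i$ of $B_\alpha$ to the list of length $i'$ with $\alpha+i'=i$. For $\beta<\alpha$, an entry of $\overline d(\theta)$ in $PB_\beta$ contributes one entry to $\overline f(\theta)$. So the list $\overline f(\theta)$, whose length is less than $\kappa$, has at least $|\alpha|$ entries for every $\alpha<\kappa$. This is impossible for a limit cardinal.
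\end{proof}

\begin{theorem}\label{thm:S}
For a pullback preserving monad $R$ on $\PA$ the following are equivalent:
\begin{enumerate}
\item $\ca S$ distributes with $R$.
\item $\ca B$ distributes with $R$.
\item $R\cong P_E$ for a monad $P$ which preserves countable coproducts, and a $P$-algebra $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (1) and (2) implies (3), by (\ref{prop:split}) and (\ref{lem:inf}). The converses follow from (\ref{prop:existS}) and (\ref{lem:const}).
\end{proof}

A basic higher operad $R$ is \emph{normalised} when $R1$ has exactly one $0$-cell. The globular set $R1$ is then connected, so the next result applies to it.

\begin{corollary}\label{cor:unique}
If $R$ preserves pullbacks and countable coproducts and $R1$ is connected, then each of $\ca B$ and $\ca S$ distributes with $R$ in exactly one way.
\end{corollary}
\begin{proof}
Let $\lambda$ be a law, and fix $n$ and $g\in G_n$. For a presheaf $A$ put $Y_A=nA\times\mathbf 2$, where $\mathbf 2$ is the category $0\to1$, so that $RY_A=Y_{RA}$. Let $\gamma:A\to\arr CY_A$ send $x$ to $g$ with its $i$-th string labelled by $(x_i,0)\to(x_i,1)$. When $A=(\arr X)^n$, the projections give a map $Y_A\to X$ which carries $\gamma$ to the inclusion of the summand $(n,g)$ of $\arr CX$. As $R$ preserves this coproduct, $\lambda$ is determined by the arrows $\lambda(R\gamma(\theta))$ of $CY_{RA}$, for all $n$, $g$, $A$ and $\theta\in RA$.

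The domain of such an arrow is $\overline d(\theta)$ placed over $0\in\mathbf 2$, and its codomain lies over $1$. By (\ref{lem:delete}), $\overline d(\theta)$ is a rearrangement of $[\theta_1,\dots,\theta_n]$. So the arrow is determined by $\theta$, this rearrangement, and its underlying element of $G_n$. The last two data are unchanged on passing along $A\to1$, so they form a map from $R1$ to a constant presheaf. This map is constant since $R1$ is connected, and (D3) prescribes its value on the image of $\eta:1\to R1$.
\end{proof}

\begin{examples}
\begin{enumerate}
\item The monoid monad on $\Set$ fails the conclusion of (\ref{lem:grid}). So there is no strict law $\ca M\ca S\to\ca S\ca M$ or $\ca M\ca B\to\ca B\ca M$.
\item One cannot add $\ca M$ to the list in (\ref{thm:S}). Let $R$ be the monad on $\Set$ for one binary operation $x*y$ with no equations. Extend the operation to lists by letting $[x_1,\dots,x_n]*[y_1,\dots,y_m]$ be the list of length $n$ with $i$-th entry $(\dots(x_i*y_1)*\dots)*y_m$. Singletons and concatenation are then homomorphisms, so $\ca M$ distributes with $R$. By (\ref{lem:grid}), $\ca B$ and $\ca S$ do not.
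\end{enumerate}
\end{examples}

\section{Reduced powers}\label{sec:red}

Let $I$ be a directed poset. The \emph{reduced power} of a set $S$ is
\[ US=\colim_{i\in I}\textstyle\prod_{j\geq i}S, \]
the set of germs of families $(s_j)$. Write $\delta:S\to US$ for the diagonal. We shall use the classical fact that a directed colimit maps to the reduced product of its terms. To bring a distributive law to bear on this, we need a $2$-monad in which $US$ is joined to the unit by arrows. The one below is a strict relative of the pseudo monads of formal ultraproducts, which go back to Rosolini and are studied in \cite{Ham25} and \cite{TW25}. Strictness is obtained by factoring through a bijective on objects functor, as in \cite{Pow89}.

\begin{proposition}\label{prop:test}
There is a pullback preserving $2$-monad $C$ on $\Cat$ with the following properties for sets $S$.
\begin{enumerate}
\item There are a functor $\iota:US\to CS$ and a $2$-cell $\eta\Rightarrow\iota\delta$, both natural in $S$.
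\item If $q:S'\to S$ is a function and there is an arrow $\eta(x)\to Cq(z)$ in $CS$, then $x$ is in the image of $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The objects.} Regard $U$ as an endofunctor of $\SET$. It preserves finite limits, the empty set, and $\rho$-filtered colimits for an infinite regular $\rho>|I|$. The free monad $M$ on $U$ is the union of the chain given by $M^{(0)}S=\emptyset$ and $M^{(\alpha+1)}S=S+UM^{(\alpha)}S$ for $\alpha<\rho$, with unions at limit stages. Thus $MS=S+UMS$, and an $M$-algebra is a set $V$ with an arbitrary function $UV\to V$. By induction $M$ preserves pullbacks, the empty set, $\rho$-filtered colimits and smallness.

For $z\in MS$ and a family of sets $G\in\Set^S$, put $|G|=\sum_sG(s)$, and let $\langle z,G\rangle$ be the fibre of $M|G|\to MS$ over $z$. Then $\langle\eta(s),G\rangle=G(s)$, and if $z$ is the germ of $(z_j)$, then $\langle z,G\rangle$ is the reduced product $\colim_i\prod_{j\geq i}\langle z_j,G\rangle$. A choice of reduced products is a functor $U(\Set)\to\Set$, and hence gives a strict algebra $m:M(\Set)\to\Set$ for the $2$-monad $M$ on $\CAT$. The sets $m(MG(z))$ satisfy the same recursion as $\langle z,G\rangle$. This identifies the two, naturally in $G$ and compatibly with change of $S$.

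\emph{The $2$-monad.} Let $D$ be the double dualisation $2$-monad on $\CAT$, given by $DX=[[X,\Set],\Set]$. Strict $M$-algebra structures on $\Set$ correspond to morphisms of $2$-monads $M\to D$ (see \cite{KL97}). The morphism corresponding to $m$ sends $z$ to $G\mapsto m(MG(z))$. Factor its components as
\[ MX\xrightarrow{\ b\ }CX\xrightarrow{\ k\ }DX \]
with $b$ the identity on objects and $k$ fully faithful. This defines a $2$-functor $C$. Since $M$ preserves bijective on objects functors, $bb:MM\to CC$ is bijective on objects. So there is a unique $\mu:CC\to C$ with $\mu\cdot bb=b\cdot\mu$ and $k\cdot\mu=\mu\cdot kk$. With the unit $b\eta$ this makes $C$ a $2$-monad, because each required equation holds on objects and holds after composition with the faithful $k$.

\emph{The arrows.} Let $X$ be a small category, with source, target and identity maps $s$, $t$ and $e$. An arrow $z\to z'$ of $CX$ is a family of functions $\alpha_G:\langle z,G\rangle\to\langle z',G\rangle$, natural in $G\in[X,\Set]$. For $w\in M1$ let $M_wS$ be the fibre of $MS\to M1$ over $w$. Let $w$ and $w'$ be the images of $z$ and $z'$ in $M1$. We claim that the arrows $z\to z'$ correspond to pairs $(\nu,\phi)$, where $\nu:M_w\to M_{w'}$ is a natural transformation of endofunctors of $\Set$, and $\phi\in M(\arr X)$ satisfies $Ms(\phi)=\nu(z)$ and $Mt(\phi)=z'$.

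Given such a pair and $y\in\langle z,G\rangle$, the preservation of pullbacks lets us regard $(\nu(y),\phi)$ as an element of $M(|G|\times_{\ob X}\arr X)$. Put
\begin{equation}\label{eq:arrow}
\alpha_G(y)=M(\mathrm{act})(\nu(y),\phi),
\end{equation}
where $\mathrm{act}$ is the action of the arrows of $X$ on $|G|$.

Conversely, let $\alpha$ be given. If $G$ is constant at $S$ then $\langle z,G\rangle\cong M_wS$, so the components of $\alpha$ at constant functors form a transformation $\nu$. Let $H(x)$ be the set of arrows with target $x$, so that $|H|=\arr X$, and put $\phi=\alpha_H(Me(z))$. The map $s$ is a natural transformation from $H$ to the constant functor at $\ob X$, whence $Ms(\phi)=\nu(z)$.

If $\alpha$ was defined by \eqref{eq:arrow}, this procedure returns the original pair, since arrows act trivially on constant functors and $\nu(Me(z))=M(es)(\phi)$. It remains to see that every $\alpha$ satisfies \eqref{eq:arrow}. Let $G'$ be the functor with $|G'|=|G|\times_{\ob X}\arr X$, on which $X$ acts by composition, and put $y'=(y,Me(z))\in\langle z,G'\rangle$. The projections are natural transformations from $G'$ to the constant functor at $|G|$ and to $H$, so $\alpha_{G'}(y')=(\nu(y),\phi)$. Naturality with respect to $\mathrm{act}:G'\to G$ now gives \eqref{eq:arrow}, and the claim is proved.

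By \eqref{eq:arrow}, a functor $F:X\to X'$ sends $(\nu,\phi)$ to $(\nu,MF(\phi))$. So, naturally in $X$, we have $\ob CX=M(\ob X)$ and
\[ \arr CX\cong\sum_{\nu:M_w\to M_{w'}}M_w(\ob X)\times_{M_{w'}(\ob X)}M_{w'}(\arr X). \]
The $M_w$ preserve $\rho$-filtered colimits, so the sum is small, and we may take $C$ to be a $2$-monad on $\Cat$. They also preserve pullbacks, and hence so does $C$.

\emph{The two properties.} For a set $S$, an arrow $z\to z'$ of $CS$ is just a $\nu$ with $\nu(z)=z'$. The fibre of $M$ over the unit element of $M1$ is the identity functor. Let $\iota$ be the composite $US\to UMS\to MS$. Then $\nu=\iota\delta$ gives the $2$-cell in (1). In (2) we have $Mq(z)=\nu(\eta(x))$, which lies in $M\{x\}$ by naturality. As $M$ preserves pullbacks, $M(q^{-1}(x))$ is non-empty, and therefore so is $q^{-1}(x)$.
\end{proof}

\begin{theorem}\label{thm:R}
For a pullback preserving monad $R$ on $\PA$ the following are equivalent:
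\begin{enumerate}
\item Every pullback preserving $2$-monad on $\Cat$ distributes with $R$.
\item $R\cong P_E$ for a monad $P$ which preserves coproducts and filtered colimits, and a $P$-algebra $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (2) implies (1) follows from (\ref{prop:exist}) and (\ref{lem:const}). Assume (1). Since $\ca S$ distributes with $R$, we have $R\cong P_E$ as in (\ref{prop:split}). Since every $\ca M_\kappa$ does, $P$ preserves all coproducts by (\ref{lem:inf}). It remains to show that $R$, and hence $P$, preserves filtered colimits, and it suffices to treat directed colimits \cite[section 1.A]{AR94}.

Let $X=\colim_{i\in I}X_i$ be a directed colimit of presheaves, and take $C$ as in (\ref{prop:test}). Put $Y=\sum_iX_i$, with its canonical map $q:Y\to X$. Sending the class of $x\in X_i$ to the germ of its images in the $X_j$, $j\geq i$, defines a map $u:X\to UY$ with $Uq\cdot u=\delta$. So for the substitution $f=\iota u:X\sub Y$ there is a $2$-cell $\eta\Rightarrow Cq\cdot f$. The distributive law turns it into a $2$-cell
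\[ \eta_{RX}\Longrightarrow C(Rq)\cdot\overline f. \]
By (\ref{prop:test})(2), $Rq$ is surjective. As $RY=E+\sum_iPX_i$, the comparison $\colim RX_i\to RX$ is surjective.

Suppose now that $\theta,\theta'\in RX_i$ have the same image in $RX$. They give an element of $R(X_i\times_XX_i)$, and $X_i\times_XX_i$ is the directed colimit of the $X_i\times_{X_j}X_i$ for $j\geq i$. By the surjectivity just proved, applied to this colimit, the element comes from some $R(X_i\times_{X_j}X_i)$. So $\theta$ and $\theta'$ agree in $RX_j$, and the comparison is injective.
\end{proof}

\begin{examples}
\begin{enumerate}
\item The monads for $n$-fold categories on $n$-fold graphs, and for non-symmetric multicategories on multigraphs, satisfy (\ref{thm:R}). Their operations are indexed by grids and by planar trees, which are finite and connected.
\item For $\A=1$, the monads satisfying (\ref{thm:R}) are $X\mapsto E+N\times X$, where $N$ is a monoid and $E$ an $N$-set.
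\item Let $W$ be an infinite path. On the presheaf category of pairs consisting of a graph $X$ and a set $S$, consider the monad $(X,S)\mapsto(X,S+\mathrm{Hom}(W,X))$. It preserves pullbacks and coproducts, but not filtered colimits. So $\ca B$ and $\ca S$ distribute with it, while some pullback preserving $2$-monad does not.
\end{enumerate}
\end{examples}

\section{Higher operads and pullbacks}\label{sec:pb}

Now $\A$ is the globe category $\G$, subscripts denote dimensions, and $C$ is an arbitrary $2$-monad on $\Cat$. Recall from \cite{Bat98} and \cite{Lei04} that a basic higher operad has the form
\[ RX_n=\sum_{\theta\in R1_n}\{t_\theta,X\}, \]
where the \emph{arity} $t_\theta$ of the $n$-dimensional operation $\theta$ is the finite connected globular set associated to a tree of height at most $n$. The source and target of $\theta$ have as arity the truncation of this tree to height $n-1$. In particular $R$ preserves pullbacks, coproducts and filtered colimits.

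Throughout this section $V$ denotes the pullback of a cospan of categories
\[ A\xrightarrow{\ f\ }D\xleftarrow{\ g\ }B, \]
and $p:CV\to CA\times_{CD}CB$ is the comparison. The first part of the next lemma is a variant of an observation of Caccamo and Winskel \cite{CW05}.

\begin{lemma}\label{lem:section}
\begin{enumerate}
\item If $p$ has a section $\sigma$ which is natural in the cospan, then $C$ preserves pullbacks.
\item $C$ sends coproduct injections to monomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For the cospan $V=V=V$ the comparison is the identity of $CV$, and hence so is its section. Naturality of $\sigma$ along the evident map from this cospan to $(f,g)$ gives $\sigma p=1$.

(2) Consider $A\to A+A'$. If $CA$ is empty there is nothing to prove. Otherwise $\eta_A$ extends to a functor $h:A+A'\to CA$, and $\mu\cdot Ch$ is a retraction of $CA\to C(A+A')$.
\end{proof}

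Let $\ca QX\subseteq\ca TX$ consist of the cells of $X$, the paths of $1$-cells of length at least two, and the identity $2$-cells on those paths. A concatenation of two or more non-empty paths has length at least two, so $\ca Q$ is a submonad of $\ca T$. Membership of $\ca QX$ depends only on the image in $\ca T1$, so $\ca Q$ is a basic higher operad.

\begin{theorem}\label{thm:C}
For a $2$-monad $C$ on $\Cat$ the following are equivalent:
\begin{enumerate}
\item $C$ preserves pullbacks.
\item $C$ distributes with every basic higher operad.
\item $C$ distributes with $\ca Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is Weber's theorem, and a case of (\ref{prop:exist}). Clearly (2) implies (3). Let $\lambda:\ca QC\to C\ca Q$ be a law. To a cospan associate the globular category $X$ with
\[ X_0=A+D+B,\qquad X_1=A+B,\qquad X_n=\emptyset\quad(n\geq2), \]
in which $x\in A$ is a $1$-cell from $x$ to $f(x)$, and $y\in B$ is a $1$-cell from $g(y)$ to $y$. The paths of length two form $V$ and there are no longer ones, so $\ca QX_2=V$. Let $\sigma$ be the composite
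\[ CA\times_{CD}CB\longrightarrow CX_1\times_{CX_0}CX_1\longrightarrow(\ca QCX)_2\xrightarrow{\ \lambda\ }CV, \]
whose middle arrow forms identity $2$-cells. It is natural in the cospan. By (D3), $\lambda$ is the identity in dimension $0$. Since $\lambda$ commutes with $0$-sources, the first component of $p\sigma$ agrees with the projection to $CA$ after composition with $CA\to CX_0$. By (\ref{lem:section})(2) they are equal. Using $0$-targets for the second component we get $p\sigma=1$, and (\ref{lem:section})(1) applies.
\end{proof}

Under a much weaker exactness condition on $C$, almost any normalised operad can replace $\ca Q$. Write $O_k$ for the representable $k$-globe.

\begin{theorem}\label{thm:single}
Let $R$ be a normalised basic higher operad with an operation whose arity is not a globe, and let $C$ preserve pullbacks along coproduct injections. Then $C$ distributes with $R$ if and only if $C$ preserves all pullbacks.
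\end{theorem}
\begin{proof}
Only necessity is in question, so let $\lambda$ be a law. By an element of a category we mean an object or an arrow. Let $N_k$ be the set of $k$-dimensional operations of arity $O_k$, so that $N_k\times X_k$ is a summand of $RX_k$. An $n$-dimensional operation has its source in $N_{n-1}$ exactly when its arity is a \emph{string}, that is, a sequence of $m\geq0$ cells of dimension $n$ joined along $(n-1)$-cells.

Let $A$ and $B$ be summands of $X_{n-1}$. The $n$-cells of $RX$ with source in $N_{n-1}\times A$ and target in $N_{n-1}\times B$ form a summand $W$ of $RX_n$. It consists of the operations applied to strings in $X$ which start in $A$ and end in $B$. Applying the hypothesis on $C$ twice, we obtain:
\begin{itemize}
\item[$(*)$] an element of $C(RX_n)$ with source in $C(N_{n-1}\times A)$ and target in $C(N_{n-1}\times B)$ lies in $CW$.
\end{itemize}

We claim that for $\psi\in N_k$, a summand $Z$ of $X_k$, and $\zeta\in CZ$, the element $\lambda(\psi,\zeta)$ lies in $C(N_k\times Z)$ and projects to $\zeta$. For $k=0$ this is (D3), as $R$ is normalised. For $k>0$ we may assume by naturality that $X=Z\times O_k$. Take for $A$ and $B$ the source and target copies of $Z$ in $X_{k-1}$, so that $W=N_k\times Z$. By induction and $(*)$, $\lambda(\psi,\zeta)$ lies in $CW$. Its projection to $CZ$ is that of its source, which by induction is $\zeta$.

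Now choose an operation $\theta$ of least dimension $n$ whose arity is not a globe. Then $n\geq1$, and since its source has a globe as arity, $t_\theta$ is a string of length $m\geq2$. Given a cospan, put $X_k=1$ for $k<n-1$, put $X_k=\emptyset$ for $k>n$, and put
\[ X_{n-1}=A+(m-1)D+B,\qquad X_n=A+(m-2)D+B. \]
The $i$-th summand of $X_n$ has its source in the $i$-th and its target in the $(i+1)$-th summand of $X_{n-1}$, the maps being $f$, $g$ or identities. The strings from $A$ to $B$ all have length $m$, and they form $V$. So $W=N'\times V$, where $N'$ is the set of $n$-dimensional operations of arity $t_\theta$.

An element $(\alpha,\beta)$ of $CA\times_{CD}CB$ over $\gamma\in CD$ gives a string $(\alpha,\gamma,\dots,\gamma,\beta)$ in $CX$. Apply $\theta$ to it, and then $\lambda$. By the claim and $(*)$ the result lies in $CW$, and we let $\sigma(\alpha,\beta)$ be its projection to $CV$. This is natural in the cospan. The claim, applied to the source and target of $\theta$, gives $p\sigma(\alpha,\beta)=(\alpha,\beta)$. So $C$ preserves pullbacks by (\ref{lem:section}).
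\end{proof}

This applies to $\ca T$ and to every normalised operad for weak $\omega$-categories, since these have a binary composition of $1$-cells. The hypothesis on $C$ cannot be omitted, even for $\ca T$.

\begin{example}
Let $FX$ be the free abelian group on the set of connected components of $X$, regarded as a discrete category. This is a $2$-monad on $\Cat$. So is $CX=X+FX$, with unit the first injection. Its multiplication $CX+FCX\to CX$ is the identity on the first summand, and on the second it is the composite $FCX\to FFX\to FX$ of $F(\eta,1)$ with the multiplication of $F$. The functor $C$ does not preserve the pullback of $2\to1\leftarrow2$, because $\Z^4\to\Z^2\times_{\Z}\Z^2$ is not injective.

Nevertheless $C$ distributes with $\ca T$. A reflexive globular abelian group is a strict $\omega$-category, in which the composite of $x$ and $y$ along their common boundary $v$ is $x+y-1_v$, and homomorphisms of such groups are $\omega$-functors (compare \cite{Bou90}). If $X$ is a strict $\ca T$-algebra with identity maps $e:X_n\to X_{n+1}$, then the maps $Fe$ make $FX$ a reflexive globular abelian group. So $CX$ is a coproduct of $\ca T$-algebras, $2$-functorially in $X$, and its identity maps are the $Ce$. The unit is a coproduct injection. The map $FCX\to FX$ is additive, and commutes with sources, targets and identities by naturality, so the multiplication is an algebra map too. Thus $C$ lifts to strict $\ca T$-algebras.
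\end{example}

\end{document}
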